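\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TL}{\mathbb T_L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\gS}{\mathfrak S}
\newcommand{\eF}{\epsilon_F}
\newcommand{\ri}{\mathrm i}
\newcommand{\re}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Coulomb ground states, total screening and Friedel oscillations\\
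for slice-like defects in the Fermi sea}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A metal is expected to screen a charged defect completely, leaving only a slowly decaying oscillating tail. We prove this, for defects of any strength, in the zero-temperature reduced Hartree--Fock model of slice-like defects in the electron gas introduced by Canc\`es, Cao and Stoltz. We first show that the Coulomb energy can be finite exactly when the defect belongs to $H^{-1}(\R)$. The ground state is then unique, solves the self-consistent equation with a potential in $H^1(\R)$, and is the thermodynamic limit of supercell ground states on which no symmetry is imposed. This answers two questions left open by these authors. We next prove that every integrable defect is totally screened. For localized defects we obtain the Friedel oscillations of the nonlinear model with their exact amplitude. They decay as the inverse square of the distance, and for an empty slice their amplitude is nonzero for all widths outside a discrete set.
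\end{abstract}

\section{Introduction}

The way electrons rearrange around a charged defect distinguishes metals from insulators. In a metal the displaced charge should compensate that of the defect exactly. At zero temperature it should also have an algebraically decaying tail, which oscillates at twice the Fermi wave number $k_F$~\cite{Friedel}. These predictions come from linear response theory~\cite{Lindhard,LV}, from scattering theory in a prescribed short-range potential~\cite{Adawi}, and from self-consistent computations such as~\cite{LK}. In a nonlinear mean-field model the decay of the potential cannot be assumed, since the potential is one of the unknowns.

The reduced Hartree--Fock (rHF) model is a natural setting for this question. For insulators, a model of local defects was derived by a thermodynamic limit in~\cite{CDL}, and screening is only partial~\cite{CL}. At positive temperature, Levitt~\cite{Levitt} proved total screening of small defects, and pointed out that both large defects and metals at zero temperature remained to be treated. Neutrality of defects is also known in the orbital-free Thomas--Fermi--von Weizs\"acker model~\cite{CE}, which has no Fermi surface. Two-dimensional layers with finitely many electrons per unit area are studied in~\cite{GLM,CGP}. For the free Fermi sea, the basic energy estimates, and the thermodynamic limit in a given external potential, are due to Frank, Lewin, Lieb and Seiringer~\cite{FLLS}.

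The closest work to ours is that of Canc\`es, Cao and Stoltz~\cite{CCS}. Building on~\cite{FLLS}, they constructed an rHF model for a defect $\nu=\nu(z)$ of the three-dimensional electron gas which is invariant in two directions. For Yukawa interactions they proved that the ground state exists, is unique and solves a self-consistent equation. For Coulomb interactions, assuming $(1+|z|)\nu\in L^1(\R)$, they proved existence of a minimizer, uniqueness of its density, convergence of the Yukawa energies, and weak convergence of a subsequence of Yukawa minimizers. They left open the Coulomb self-consistent equation, including the definition of the potential \cite[Remark~2.8]{CCS}, and the justification of the model by a thermodynamic limit \cite[Remark~2.1]{CCS}. They observed Friedel oscillations numerically.

In this article we answer both questions, for all $\nu\in H^{-1}(\R)$, which is the largest possible class. We then prove total screening and compute the Friedel oscillations, with no smallness assumption on the defect or on the interaction. To our knowledge, neither had been proved before in an rHF model of a metal at zero temperature. The slice geometry is used throughout, and we make no claim about point defects or periodic metals.

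The proofs rest on two estimates. The first says that the response of the Fermi sea controls the low frequencies of the potential, as a Yukawa mass would. The self-consistent equation is therefore strongly monotone on bounded subsets of $H^1$, even for Coulomb interactions and uniformly in the size of a supercell. Monotonicity itself is a classical tool for Schr\"odinger--Poisson systems~\cite{Nier}. The second is a pointwise bound on the nonlinear part of the response, which shows that this part is a small perturbation far from the defect, whatever happens near it.

\medskip

Section~\ref{sec:model} recalls the model and states the results. They are proved in Section~\ref{sec:proofs}, and two technical lemmas are proved in the appendix.

\section{The model and its properties}
\label{sec:model}

Charges and potentials are real unless stated otherwise. Points of $\R^3$ are written $(x,y,z)$. We use the Fourier transform $\widehat f(p)=\int_\R f(z)\re^{-\ri pz}\,dz$, and write $\|\cdot\|_s$ for the $L^s$ norm, $\langle\cdot,\cdot\rangle$ for the duality between $H^{-1}$ and $H^1$, and $\gS_2$ for the Hilbert--Schmidt class. Physical constants are normalized as in~\cite{CCS}.

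\subsection{Functional setting}

Let $T=-\frac12\Delta$ on $L^2(\R^3)$ and fix a Fermi level $\eF=k_F^2/2>0$. The Fermi sea $\gamma_0=\one(T\le\eF)$ has density $\rho_0=k_F^3/(6\pi^2)$. The partial Fourier transform decomposes an operator $Q$ commuting with the $(x,y)$-translations into fibers $Q_q$, $q\in\R^2$, acting on $L^2(\R)$. If $0\le\gamma_0+Q\le1$, its kinetic free energy per unit area is
\[
\cT(Q)=\frac1{(2\pi)^2}\int_{\R^2}\Tr\left(|T_q-\eF|^{1/2}(Q_q^{++}-Q_q^{--})|T_q-\eF|^{1/2}\right)dq\in[0,+\infty],
\]
where $Q^{++}=(1-\gamma_0)Q(1-\gamma_0)$ and $Q^{--}=\gamma_0Q\gamma_0$. Let $\cK$ be the convex set of such operators with $\cT(Q)<\infty$. Every $Q\in\cK$ has a density $\rho_Q\in L^{3/2}(\R)+L^2(\R)\subset H^{-1}(\R)$ \cite[Proposition~3.1]{CCS}. For a defect $\nu$ and $m\ge0$, set
\[
\cE_{\nu,m}(Q)=\cT(Q)+\frac12D_m(\rho_Q-\nu),\qquad
D_m(f)=\frac1\pi\int_\R\frac{|\widehat f(p)|^2}{p^2+m^2}\,dp,\qquad
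I_{\nu,m}=\inf_\cK\cE_{\nu,m},
\]
with $D_m(f)=+\infty$ if $\widehat f\notin L^1_{\rm loc}$. The interaction is of Yukawa type for $m>0$ and of Coulomb type for $m=0$. The main example is the empty slice, or trench, $\nu_a=-\rho_0\one_{[-a,a]}$.

For $V\in L^\infty(\R)$, let $H_V=-\frac12\frac{d^2}{dz^2}+V$ and
\[
Q[V]=\one(T+V\le\eF)-\gamma_0 .
\]
The fibers of $T+V$ are $H_V+|q|^2/2$. For almost every $q$ they do not have the eigenvalue $\eF$, so neither does $T+V$. Integrating over $q$, as in~\cite{LK,GLM}, shows that $Q[V]$ has density
\begin{equation}\label{eq:rho}
\rho[V](z)=g(H_V)(z,z)-\rho_0,\qquad g(E)=\frac{(\eF-E)_+}{2\pi}.
\end{equation}
The self-consistent equation is
\begin{equation}\label{eq:scf}
\boxed{-V''+m^2V=2\big(\rho[V]-\nu\big).}
\end{equation}
We use the following known result.

\begin{theorem}[{Yukawa case, \cite[Theorems~2.6 and~2.7]{CCS}}]\label{thm:CCS}
Let $m>0$ and $\nu\in H^{-1}(\R)$. Then $\cE_{\nu,m}$ has a unique minimizer on $\cK$. It equals $Q[V]$ for a solution $V\in H^1(\R)$ of~\eqref{eq:scf}.
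\end{theorem}

\subsection{The Coulomb ground state}

\begin{theorem}[Existence, uniqueness and self-consistent equation]\label{thm:coulomb}
Let $\nu$ be a tempered distribution. Then $I_{\nu,0}<\infty$ if and only if $\nu\in H^{-1}(\R)$. In that case the following holds.
\begin{enumerate}
\item[(1)] For every $m\ge0$, equation~\eqref{eq:scf} has exactly one solution $V_{\nu,m}$ in $H^1(\R)$. The operator $Q_{\nu,m}=Q[V_{\nu,m}]$ is the unique minimizer of $\cE_{\nu,m}$ on $\cK$, and its density $\rho_{\nu,m}$ belongs to $L^2(\R)$.
\item[(2)] As $m\to0$,
\[
\|V_{\nu,m}-V_{\nu,0}\|_{H^1}+\|\rho_{\nu,m}-\rho_{\nu,0}\|_2=O(m^2),\qquad
I_{\nu,m}=I_{\nu,0}-\frac{m^2}4\|V_{\nu,0}\|_2^2+O(m^4),
\]
and $q\mapsto|T_q-\eF|^{1/2}(Q_{\nu,m}-Q_{\nu,0})_q$ tends to zero in the norm of $L^2(\R^2;\gS_2)$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:coulomb}. Note that the Coulomb potential tends to zero on both sides of the defect, even if $\nu$ has no symmetry.

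\subsection{Thermodynamic limit}

We use a supercell model, as in~\cite{CDL}. Let $\TL=\R/L\Z$, identified with $[-L/2,L/2)$. Write $\nu\in H^{-1}(\R)$ as $\nu=f_1+f_2'$ with $f_1,f_2\in L^2(\R)$, and define $\nu^L\in H^{-1}(\TL)$ by
\[
\langle\nu^L,u\rangle=\int_{-L/2}^{L/2}(f_1u-f_2u').
\]
When $\nu\in L^2$ we take $f_2=0$, so that $\nu^L$ is the restriction of $\nu$. Let $I^L_{\nu,m}$ be the infimum of
\begin{equation}\label{eq:supercell}
\Tr\big((T-\eF)\gamma\big)+\sum_{\mathbf k\in(2\pi/L)\Z^3}\frac{|(\rho_\gamma-\rho_0-\nu^L)_{\mathbf k}|^2}{\sigma_L(\mathbf k)}
\end{equation}
over all operators $0\le\gamma\le1$ on $L^2(\TL^3)$ with $\Tr((1+T)\gamma)<\infty$. No invariance is imposed on $\gamma$. Here $f_{\mathbf k}$ denotes the coefficients of $f$ in the orthonormal basis of plane waves, and $\sigma_L(\mathbf k)=|\mathbf k|^2+m^2$ for $\mathbf k\ne0$. The number $\sigma_L(0)\ge0$ is arbitrary, and $\sigma_L(0)=0$ means that the supercell is constrained to be neutral. Both the canonical and the grand canonical problems are thus included.

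\begin{theorem}[Thermodynamic limit]\label{thm:limit}
Let $\nu\in H^{-1}(\R)$ and $m\ge0$. For $L$ large, \eqref{eq:supercell} has minimizers. They all have the same density, which depends only on $z$. For any choice of minimizers $\gamma_L$, extended by zero outside the cube, $\gamma_L\to\gamma_0+Q_{\nu,m}$ strongly on $L^2(\R^3)$ as $L\to\infty$. Moreover,
\[
\|\rho_{\gamma_L}-\rho_0-\rho_{\nu,m}\|_{L^2(-L/2,L/2)}\to0,\qquad
\frac{I^L_{\nu,m}-I^L_{0,m}}{L^2}\to I_{\nu,m}.
\]
\end{theorem}

In particular, there is no symmetry breaking in the limit. The proof is given in Section~\ref{sec:limit}.

\subsection{Screening and Friedel oscillations}

\begin{theorem}[Total screening]\label{thm:screening}
Let $\nu\in L^1(\R)$ and $m\ge0$. Then $V_{\nu,m}$ and $\rho_{\nu,m}$ are integrable, and $\int_\R(\rho_{\nu,m}-\nu)=\frac{m^2}2\int_\R V_{\nu,m}$. In particular, for Coulomb interactions,
\[
\int_\R\rho_{\nu,0}=\int_\R\nu .
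\]
\end{theorem}

An integrable potential has reflection coefficients at the Fermi level. We define $R_+=R_+(\nu)$ through the solution of $H_{V_{\nu,m}}\psi=\eF\psi$ which satisfies, for some constant $t_+\neq0$,
\begin{equation}\label{eq:scattering}
\psi(z)=\re^{-\ri k_Fz}+R_+\re^{\ri k_Fz}+o(1)\quad(z\to+\infty),\qquad
\psi(z)=t_+\re^{-\ri k_Fz}+o(1)\quad(z\to-\infty).
\end{equation}
The coefficient $R_-$ is defined in the same way for the potential $V_{\nu,m}(-z)$. We also set
\[
\varepsilon_m=1+\frac{k_F}{2\pi^2(4k_F^2+m^2)},
\]
which is the Lindhard dielectric function at the wave number $2k_F$.

\begin{theorem}[Friedel oscillations]\label{thm:friedel}
Let $m\ge0$, and let $\nu\in L^1(\R)$ satisfy $\nu(z)=O(|z|^{-3})$ at infinity. Then, as $z\to\pm\infty$,
\begin{equation}\label{eq:friedel}
\boxed{\rho_{\nu,m}(z)=-\frac{k_F}{8\pi^2\varepsilon_m}\,\frac{\Re\big(R_\pm\re^{2\ri k_F|z|}\big)}{z^2}+O\left(\frac{\log|z|}{|z|^3}\right),}
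\end{equation}
and $V_{\nu,m}(z)=2(4k_F^2+m^2)^{-1}\rho_{\nu,m}(z)+O(|z|^{-3}\log|z|)$.
\end{theorem}

The last result shows that the leading term in~\eqref{eq:friedel} vanishes only exceptionally.

\begin{theorem}[Optimality of the decay rate]\label{thm:sharp}
Let $m\ge0$.
\begin{enumerate}
\item[(1)] The maps $\nu\mapsto R_\pm(\nu)$ are real-analytic on $L^1(\R)$, and, as $\|\nu\|_1\to0$,
\begin{equation}\label{eq:born}
R_\pm(\nu)=\frac{2\ri\,\widehat\nu(\pm2k_F)}{k_F(4k_F^2+m^2)\varepsilon_m}+O(\|\nu\|_1^2).
\end{equation}
Hence, if $\widehat\nu(2k_F)\ne0$, the zeros of $\R\ni\lambda\mapsto R_\pm(\lambda\nu)$ are isolated.
\item[(2)] For the trench, every bounded interval contains at most finitely many $a>0$ such that $R_\pm(\nu_a)=0$.
\end{enumerate}
\end{theorem}

These three theorems are proved in Sections~\ref{sec:screening}, \ref{sec:friedel} and~\ref{sec:sharp}.

\begin{remark}
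For non-interacting electrons in a rapidly decaying potential, asymptotics of the form~\eqref{eq:friedel}, without $\varepsilon_m$, are classical in physics~\cite{Adawi}. The factor $\varepsilon_m$ appears here because the self-consistent potential has a Friedel tail of its own. In~\cite{CCS}, numerical densities for a trench were fitted by an oscillation decaying as $|z|^{-3}$. By Theorems~\ref{thm:friedel} and~\ref{thm:sharp}, the true asymptotic exponent is $2$, except possibly for a discrete set of widths.
\end{remark}

\begin{remark}
Let $m=0$ in Theorem~\ref{thm:friedel}. Then $V_{\nu,0}$ and $V_{\nu,0}''$ are $O(z^{-2})$, hence so is $V_{\nu,0}'$. Integration by parts shows that the dipole moment is screened too, and that the potential is given by the one-dimensional Coulomb kernel:
\[
\lim_{t\to\infty}\int_{-t}^ty\,(\rho_{\nu,0}-\nu)(y)\,dy=0,\qquad
V_{\nu,0}(z)=-\lim_{t\to\infty}\int_{-t}^t|z-y|\,(\rho_{\nu,0}-\nu)(y)\,dy .
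\]
\end{remark}

\section{Proof of the results}
\label{sec:proofs}

The letters $c,C$ denote positive constants which may change from line to line and may depend on $\eF$. From now on $y$ is a one-dimensional integration variable.

\subsection{Strong monotonicity}

For $V\in L^\infty(\TL)$, $L\ge1$, define $\rho_L[V]$ by~\eqref{eq:rho}, with $H_V$ acting on $L^2(\TL)$. Suppose that $|V|\le B$, on $\R$ or on $\TL$. If $(1+|E|)f(E)$ is bounded on $[-B,\infty)$, then $f(H_V)$ maps $H^{-1}$ to $H^1$ and has a continuous kernel. The map $f\mapsto f(H_V)(z,z)$ is integration against a positive measure. Since $2H_V+2B+1\ge1-\frac{d^2}{dz^2}$, we have, uniformly in $z$ and $L$,
\begin{equation}\label{eq:diag}
(2H_V+2B+1)^{-1}(z,z)\le C,\qquad\one(H_V\le\eF)(z,z)\le C_B .
\end{equation}
The following lemma, proved in Section~\ref{app:local}, compares the circle with the line.

\begin{lemma}\label{lem:local}
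Let $V\in L^\infty(\R)$ and $U\in L^\infty(\TL)$ be bounded by $B$. If they agree on $(z-d,z+d)$, where $1\le d\le L/2$, then $|\rho[V](z)-\rho_L[U](z)|\le C_B/d$.
\end{lemma}

\begin{prop}\label{prop:mono}
For every $B>0$ there are $c,C>0$ such that, for all $V,W\in H^1(\R)$ of norm at most $B$, and with $w=V-W$,
\begin{equation}\label{eq:mono}
\|\rho[V]-\rho[W]\|_2\le C\|w\|_2,\qquad
\mathcal D:=-\int w\,(\rho[V]-\rho[W])\ge0,\qquad
\mathcal D+\frac12\|w'\|_2^2\ge c\|w\|_{H^1}^2 .
\end{equation}
The same holds for $\rho_L$ on $H^1(\TL)$, with constants independent of $L\ge L_0(B)$.
\end{prop}

\begin{proof}
We begin with $\TL$, where we use the elementary discrete form of the double operator integral formula~\cite{BS}. Let $(\varphi_i,E_i)$ and $(\psi_j,E_j')$ be real orthonormal eigenbases of $H_V$ and $H_W$, and write $u_{ij}=\int u\varphi_i\psi_j$ for real $u\in L^2$. Then $(E_i-E_j')\int\varphi_i\psi_j=w_{ij}$. If $f$ is Lipschitz and vanishes on $[\eF,\infty)$, it follows that
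\[
\big(\varphi_i,(f(H_V)-f(H_W))\psi_j\big)_{L^2}=f[E_i,E_j']\,w_{ij},\qquad f[E,E']=\frac{f(E)-f(E')}{E-E'}.
\]
When $E_i=E_j'$ we have $w_{ij}=0$, and we set $f[E_i,E_j']=0$. The divided differences are bounded, and they vanish unless $\min(E_i,E_j')\le\eF$. By~\eqref{eq:diag},
\[
\sum_{\min(E_i,E_j')\le\eF}u_{ij}^2\le\sum_{E_i\le\eF}\|u\varphi_i\|_2^2+\sum_{E_j'\le\eF}\|u\psi_j\|_2^2\le C\|u\|_2^2 .
\]
This gives
\begin{equation}\label{eq:HS}
\|f(H_V)-f(H_W)\|_{\gS_2}\le C_f\|w\|_2 .
\end{equation}
It also gives the first bound in~\eqref{eq:mono}, by the Cauchy--Schwarz inequality in
\[
\int u\,(\rho_L[V]-\rho_L[W])=\sum_{i,j}g[E_i,E_j']\,w_{ij}u_{ij}.
\]

Now take $u=w$. Fix a Lipschitz function $0\le\theta\le1$, equal to $1$ on $(-\infty,\eF/2]$ and to $0$ on $[\eF,\infty)$. Since $g$ is non-increasing, with slope $-1/(2\pi)$ below $\eF$,
\[
2\pi\mathcal D\ge\sum_{E_i,E_j'\le\eF}w_{ij}^2\ge\|\theta(H_V)\,w\,\theta(H_W)\|_{\gS_2}^2 .
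\]
By~\eqref{eq:HS} for the pairs $(V,0)$ and $(W,0)$,
\[
\|\theta(H_V)\,w\,\theta(H_W)-\theta(H_0)\,w\,\theta(H_0)\|_{\gS_2}\le C\|w\|_\infty .
\]
In terms of the orthonormal Fourier coefficients $w_p$, $p\in(2\pi/L)\Z$,
\[
\|\theta(H_0)\,w\,\theta(H_0)\|_{\gS_2}^2=\sum_p|w_p|^2\,\frac1L\sum_k\theta\Big(\frac{k^2}2\Big)^2\theta\Big(\frac{(k+p)^2}2\Big)^2\ge c\sum_{|p|\le k_F/4}|w_p|^2,
\]
as we see by keeping the terms with $|k|\le k_F/4$. The other frequencies of $w$ are controlled by $w'$, so
\[
\|w\|_2^2\le C\big(\mathcal D+\|w'\|_2^2+\|w\|_\infty^2\big).
\]
Since $\|w\|_\infty^2\le L^{-1}\|w\|_2^2+2\|w\|_2\|w'\|_2$, Young's inequality yields the last bound in~\eqref{eq:mono} for $L$ large.

For $V,W\in H^1(\R)$, apply these bounds to $\zeta_LV$ and $\zeta_LW$, seen as functions on $\TL$, where
\begin{equation}\label{eq:cutoff}
\zeta_L(z)=\min\big(1,(L/2-|z|)_+\big).
\end{equation}
The functions $\one_{|z|<L/2}(\rho_L[\zeta_LV]-\rho_L[\zeta_LW])$ are bounded in $L^2(\R)$. By Lemma~\ref{lem:local} they converge pointwise, hence weakly, to $\rho[V]-\rho[W]$. As $\zeta_Lw\to w$ in $H^1(\R)$, the three bounds pass to the limit.
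\end{proof}

Since $\rho[0]=0$, we obtain $\rho[V]\in L^2(\R)$ for $V\in H^1(\R)$. Equation~\eqref{eq:scf} reads $A_m(V)=-\nu$, where
\[
A_m(V)=\tfrac12(-V''+m^2V)-\rho[V].
\]
The map $A_m:H^1\to H^{-1}$ is Lipschitz on bounded sets, and for all $m\ge0$,
\begin{equation}\label{eq:strong}
\langle A_m(V)-A_m(W),V-W\rangle\ge c_B\|V-W\|_{H^1}^2\qquad\text{if }\|V\|_{H^1},\|W\|_{H^1}\le B.
\end{equation}
In particular, $A_m$ is injective.

\subsection{Proof of Theorem~\ref{thm:coulomb}}
\label{sec:coulomb}

If $\cE_{\nu,0}(Q)<\infty$, then $\rho_Q$ and $\rho_Q-\nu$ are in $H^{-1}$, and so is $\nu$. We now assume that $\nu\in H^{-1}$.

\paragraph{Solution of the Coulomb equation.}
For $m>0$, let $V_m$ be the solution given by Theorem~\ref{thm:CCS}. We first bound it uniformly in $m$. Let $\|V\|_{H^1}\ge1$ and $U=V/\|V\|_{H^1}$. By~\eqref{eq:strong},
\[
\langle A_m(V),V\rangle\ge\langle A_m(U),V\rangle\ge c_1\|V\|_{H^1}.
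\]
We also have $\langle A_m(V),V\rangle\ge\frac12\|V'\|_2^2$, because $\mathcal D\ge0$. By cutting off a small neighborhood of $p=0$, write $\nu=\nu_{\rm low}+h'$ with $\|\nu_{\rm low}\|_{H^{-1}}\le c_1/4$ and $h\in L^2$. If $\|V_m\|_{H^1}\ge1$, then
\[
\frac{c_1}2\|V_m\|_{H^1}+\frac14\|V_m'\|_2^2\le-\langle\nu,V_m\rangle\le\frac{c_1}4\|V_m\|_{H^1}+\|h\|_2\|V_m'\|_2 ,
\]
so that $\|V_m\|_{H^1}\le4\|h\|_2^2/c_1$. Since $A_0(V_m)=-\nu-\frac{m^2}2V_m$, inequality~\eqref{eq:strong} now gives
\[
\|V_m-V_{m'}\|_{H^1}\le C(m^2+m'^2).
\]
Thus $V_m$ converges in $H^1$, at the rate $O(m^2)$, to a solution $V_0$ of $A_0(V_0)=-\nu$. This solution is unique since $A_0$ is injective. The densities converge in $L^2$ at the same rate, by~\eqref{eq:mono}.

\paragraph{A linear minimization problem.}
Let $V\in H^1$ and $F_V(Q)=\cT(Q)+\langle\rho_Q,V\rangle$. We claim that $Q[V]$ belongs to $\cK$, minimizes $F_V$ on $\cK$, and is the only minimizer with density $\rho[V]$.

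Apply Theorem~\ref{thm:CCS} with $m=1$ to the defect $\nu_*=-A_1(V)$. As $A_1$ is injective, the unique minimizer of $\cE_{\nu_*,1}$ is $Q[V]$. For $Q\in\cK$, the derivative of $\cE_{\nu_*,1}((1-t)Q[V]+tQ)$ at $t=0$ is $F_V(Q)-F_V(Q[V])$, which is therefore non-negative. If it vanishes and $\rho_Q=\rho[V]$, then $Q$ also minimizes $\cE_{\nu_*,1}$, so $Q=Q[V]$. This proves the claim.

Let $e(V)=\min_\cK F_V$. The concave function $t\mapsto e(tV)$ has the supergradient $\langle\rho[tV],V\rangle$ at $t$, whence
\begin{equation}\label{eq:e}
e(V)=\int_0^1\langle\rho[tV],V\rangle\,dt .
\end{equation}

\paragraph{Identification of the minimizer.}
Set $J_m(V)=e(V)-\langle\nu,V\rangle-\frac14\int(V'^2+m^2V^2)$. Completing the square gives, for $Q\in\cK$, $V\in H^1$ and $m\ge0$,
\[
\cE_{\nu,m}(Q)=J_m(V)+\big(F_V(Q)-e(V)\big)+\frac12D_m\Big(\rho_Q-\nu-\frac{-V''+m^2V}2\Big),
\]
where both sides may be infinite if $m=0$. The last two terms are non-negative. For $V=V_m$, the last one is $\frac12D_m(\rho_Q-\rho[V_m])$, so both vanish if and only if $Q=Q[V_m]$. This proves (1), together with
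\[
I_{\nu,m}=J_m(V_m)=\max_{H^1}J_m<\infty .
\]

\paragraph{The limit $m\to0$.}
Testing $J_m$ with $V_0$ and $J_0$ with $V_m$ gives
\[
\frac{m^2}4\|V_m\|_2^2\le I_{\nu,0}-I_{\nu,m}\le\frac{m^2}4\|V_0\|_2^2,
\]
which proves the expansion of the energy. It follows that $\cT(Q_{\nu,m})=I_{\nu,m}-\frac14\int(V_m'^2+m^2V_m^2)$ tends to $\cT(Q_{\nu,0})$.

Let $\Xi_m(q)=|T_q-\eF|^{1/2}(Q_{\nu,m})_q$. When $\gamma_0+Q$ is a projector, $Q^2=Q^{++}-Q^{--}$. The squared norm of $\Xi_m$ in $L^2(\R^2;\gS_2)$ is therefore $(2\pi)^2\cT(Q_{\nu,m})$, and it converges to that of $\Xi_0$. Moreover $(Q_{\nu,m})_q\to(Q_{\nu,0})_q$ strongly for almost every $q$, by \cite[Theorem~VIII.24]{RS}. Testing against rank-one operators built on $H^1$ functions, multiplied by indicator functions of bounded sets of $q$, shows that $\Xi_m\rightharpoonup\Xi_0$. Hence $\Xi_m\to\Xi_0$ in norm. \qed

\subsection{Proof of Theorem~\ref{thm:limit}}
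\label{sec:limit}

\paragraph{The supercell equations.}
This step is standard, see~\cite{CDL}. The energy~\eqref{eq:supercell} is finite for some $\gamma$. In the neutral case this requires $\rho_0L+\langle\nu^L,1\rangle>0$, which holds for $L$ large since $\langle\nu^L,1\rangle=O(L^{1/2})$. The energy is lower semicontinuous in trace norm, and it controls $\Tr((1+T)\gamma)$, whose sublevel sets are compact. Minimizers therefore exist. Their density is unique by strict convexity, hence invariant under the $(x,y)$-translations.

Let $\varrho_L=\rho_{\gamma_L}-\rho_0$, and let $S_L$ be the Fourier multiplier $\sigma_L(0,0,\cdot)$ on $\TL$. There is $V_L\in H^1(\TL)$ such that
\begin{equation}\label{eq:scfL}
\tfrac12S_LV_L=\varrho_L-\nu^L,\qquad\one(T+V_L<\eF)\le\gamma_L\le\one(T+V_L\le\eF).
\end{equation}
Indeed, the first-order condition says that $\gamma_L$ minimizes $\Tr((T+V_L-\eF)\gamma)$. In the neutral case it does so at fixed trace, and we absorb the Lagrange multiplier in the mean of $V_L$, which the first equation leaves free.

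For $U\in H^1(\TL)$, let $\Omega_L(U)$ be the minimum of $\Tr((T+U-\eF)\gamma)$ over $0\le\gamma\le1$. It is attained at $\one(T+U\le\eF)$, whose density we denote by $\rho_0+n_L[U]$. Adding the two minimality inequalities for $U$ and $V_L$ gives
\begin{equation}\label{eq:monoL}
\langle\varrho_L-n_L[U],V_L-U\rangle\le0 .
\end{equation}
By comparing the number of lattice points in a disc with its area,
\[
L^{-2}\,\#\big\{q\in(2\pi/L)\Z^2:\ |q|^2/2\le\eF-E\big\}=g(E)+O(L^{-1})\,\one(E\le\eF),
\]
uniformly for $E\ge-B$. The same holds with a strict inequality in the set. With~\eqref{eq:diag} and~\eqref{eq:scfL}, this gives pointwise errors $O(L^{-1})$, and so
\begin{equation}\label{eq:gauss}
\|n_L[U]-\rho_L[U]\|_2\le C_BL^{-1/2}\ \text{ if }|U|\le B,\qquad
\|\varrho_L-\rho_L[V_L]\|_2\le C_BL^{-1/2}\ \text{ if }|V_L|\le B.
\end{equation}

\paragraph{Convergence of the potential.}
Let $V=V_{\nu,m}$ and $0<\delta<1$. Choose $W\in C_c^\infty(\R)$ with $\int W=0$ and $\|W-V\|_{H^1}\le\delta^2$. This is possible because an integral can be removed by subtracting a function $t^{-1}\phi(\cdot/t)$, whose $H^1$ norm tends to zero as $t\to\infty$. For $L$ large, $W$ is supported in $(-L/4,L/4)$, and $S_LW=-W''+m^2W$ whatever $\sigma_L(0)$ is. In this paragraph, constants do not depend on $\delta$, $W$ or $L$.

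Define the residual $\mathcal R_L(U)=\frac12S_LU-\rho_L[U]+\nu^L$. For $u$ in the unit ball of $H^1(\TL)$,
\[
\langle\mathcal R_L(W),u\rangle=\int_{-L/2}^{L/2}\Big(\tfrac12W'-f_2\Big)u'+\Big(\tfrac{m^2}2W-\rho_L[W]+f_1\Big)u .
\]
By Lemma~\ref{lem:local} with $d=L/4$,
\begin{equation}\label{eq:WL}
\|\rho_L[W]-\rho[W]\|_{L^2(-L/2,L/2)}\le CL^{-1/2}.
\]
Replace $\rho_L[W]$ by $\rho[W]$, and then $u$ by $\zeta_Lu$, with $\zeta_L$ as in~\eqref{eq:cutoff}. The error is $o(1)$ uniformly in $u$, since $\rho[W]$, $f_1$ and $f_2$ are in $L^2(\R)$. What remains is $\langle A_m(W)-A_m(V),\zeta_Lu\rangle$. Thus
\[
\|\mathcal R_L(W)\|_{H^{-1}}\le C\delta^2+o(1).
\]

Suppose that $\|V_L-W\|_{H^1}>\delta$. Let $U$ be the point of the segment $[W,V_L]$ at distance $\delta$ from $W$. Then $U-W$ is a positive multiple of $V_L-U$. By~\eqref{eq:scfL}, \eqref{eq:monoL} and $S_L\ge0$,
\[
\big\langle\tfrac12S_LU-n_L[U]+\nu^L,U-W\big\rangle=\big\langle\tfrac12S_L(U-V_L)+\varrho_L-n_L[U],U-W\big\rangle\le0 .
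\]
Since $\|U\|_{H^1}\le\|V\|_{H^1}+2$ and $S_L\ge-\frac{d^2}{dz^2}$, we can use~\eqref{eq:gauss} and Proposition~\ref{prop:mono} to get
\[
C\delta L^{-1/2}\ge\langle\mathcal R_L(U),U-W\rangle\ge c\delta^2-\delta\|\mathcal R_L(W)\|_{H^{-1}}\ge c\delta^2-C\delta^3-o(1).
\]
This is impossible for $\delta$ small and $L$ large. Hence $\|V_L-W\|_{H^1}\le\delta$ for such $\delta$ and $L$, and so $\|V_L-V\|_{H^1(-L/2,L/2)}\to0$.

We now compare successively $\varrho_L$, $\rho_L[V_L]$, $\rho_L[W]$, $\rho[W]$ and $\rho[V]$, using \eqref{eq:gauss}, \eqref{eq:mono} and~\eqref{eq:WL}. We do the same with the potentials multiplied by $t\in[0,1]$. This gives
\begin{equation}\label{eq:cvrho}
\|\varrho_L-\rho[V]\|_{L^2(-L/2,L/2)}+\sup_{0\le t\le1}\|n_L[tV_L]-\rho[tV]\|_{L^2(-L/2,L/2)}\to0 .
\end{equation}

\paragraph{Convergence of the energy.}
By~\eqref{eq:scfL},
\[
L^{-2}I^L_{\nu,m}=L^{-2}\Omega_L(V_L)-\langle\rho_0+\varrho_L,V_L\rangle+\tfrac12\langle\varrho_L-\nu^L,V_L\rangle .
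\]
Integrating a supergradient of $t\mapsto\Omega_L(tV_L)$, as in~\eqref{eq:e}, we find
\[
\frac{I^L_{\nu,m}-\Omega_L(0)}{L^2}=\int_0^1\langle n_L[tV_L],V_L\rangle\,dt-\frac12\langle\varrho_L+\nu^L,V_L\rangle .
\]
By~\eqref{eq:cvrho} and~\eqref{eq:e}, this tends to $e(V)-\frac12\langle\rho[V]+\nu,V\rangle=J_m(V)=I_{\nu,m}$. Subtracting the same statement for $\nu=0$, for which $I_{0,m}=0$, gives the limit of the energies.

\paragraph{Convergence of the state.}
Let $\mathcal H_L$ act on $L^2(\R^3)$ as the periodic operator $T+V_L$ in the cube and as $\eF+1$ outside. For $u\in C_c^\infty(\R^3)$, we have $\mathcal H_Lu\to(T+V)u$. Since $C_c^\infty$ is a core for $T+V$, the convergence holds in the strong resolvent sense. As $\eF$ is not an eigenvalue of $T+V$, both $\one(\mathcal H_L<\eF)$ and $\one(\mathcal H_L\le\eF)$ converge strongly to $\one(T+V\le\eF)$, see \cite[Theorem~VIII.24]{RS}. By~\eqref{eq:scfL}, so does $\gamma_L$. \qed

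\subsection{Linear and nonlinear parts of the response}
\label{sec:response}

\subsubsection{A representation of the density}

Let $V\in L^\infty(\R)$ with $|V|\le B$, and let $\kappa=\sqrt{2B+1}$. Constants may now depend on $B$ and $m$. Let $\Gamma$ be the path which goes horizontally from $\ri\kappa$ to $k_F+\ri\kappa$, and then vertically down to $k_F$. For $k\in\Gamma$ we write $\eta=\Im k$, and we set
\[
\cI[\phi]=\frac1{4\pi^2}\Re\int_\Gamma(k_F^2-k^2)\,\phi(k)\,dk .
\]
On $\Gamma$, $|k|$ is bounded above and below, and $|k-k_F|\le C\eta$. Let $\mu$ be the measure $\eta\,d\eta$ on $(0,\kappa)$ plus a unit mass at $\kappa$. Then $|\cI[\phi]|\le C\int\Phi\,d\mu$ whenever $|\phi(k)|\le\Phi(\eta)$, and
\begin{equation}\label{eq:mu}
\int\eta^{-1}d\mu<\infty,\qquad\int\eta^j\re^{-\eta t}\,d\mu\le C_j(1+t)^{-2-j}\qquad(j,t\ge0).
\end{equation}

We express the density through local reflection coefficients $r_\pm$. The Riccati equation which they satisfy is classical in the variable phase method, see e.g.~\cite{Calogero}. What matters here is that they remain bounded up to the Fermi level, without any decay of $V$.

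\begin{lemma}\label{lem:riccati}
For $k\in\Gamma\setminus\{k_F\}$ there are functions $r_\pm(\cdot,k)$ such that $|r_\pm|\le C$,
\begin{equation}\label{eq:volterra}
r_\pm(z,k)=\frac1{\ri k}\int_{\pm(y-z)>0}\re^{2\ri k|z-y|}\,V(y)\big(1+r_\pm(y,k)\big)^2dy,
\end{equation}
and
\begin{equation}\label{eq:G}
G(z,k):=-2\ri k\,(2H_V-k^2)^{-1}(z,z)=\frac{(1+r_-)(1+r_+)}{1-r_-r_+},\qquad\rho[V](z)=\cI[G(z,\cdot)-1].
\end{equation}
If moreover $V\in L^1$, then $|1-r_-r_+|\ge\re^{-C\|V\|_1}$. In that case~\eqref{eq:volterra} also has solutions bounded by $C$ for $k=k_F$, and the reflection coefficients of $V$ are
\begin{equation}\label{eq:R}
R_\pm=\frac1{\ri k_F}\int_\R\re^{\mp2\ri k_Fy}\,V(y)\big(1+r_\mp(y,k_F)\big)^2dy .
\end{equation}
\end{lemma}

\begin{proof}
For $k\ne k_F$, the number $k^2$ is in the resolvent set of $2H_V$. Let $u_\pm$ be nonzero solutions of $-u''+2Vu=k^2u$ which are square-integrable near $\pm\infty$. Integration by parts gives
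\[
j_\pm(z):=\mp\overline{u_\pm(z)}\,u_\pm'(z)=\int_{\pm(y-z)>0}\big(|u_\pm'|^2+(2V-k^2)|u_\pm|^2\big)\,dy .
\]
On the vertical part of $\Gamma$, $\Im j_\pm<0$. On the horizontal part,
\[
\Re(\ri\overline k\,j_\pm)=\kappa\int_{\pm(y-z)>0}\big(|u_\pm'|^2+(2V+|k|^2)|u_\pm|^2\big)\,dy>0 .
\]
So $u_\pm$ does not vanish. The function $v_\pm=\mp u_\pm'/u_\pm=j_\pm/|u_\pm|^2$ satisfies $|\ri k-v_\pm|\ge k_F$ in the first case and $|\ri k-v_\pm|\ge|k|$ in the second. Therefore
\[
r_\pm:=\frac{\ri k+v_\pm}{\ri k-v_\pm}=\frac{2\ri k}{\ri k-v_\pm}-1
\]
is bounded. The equation $\mp v_\pm'=2V-k^2-v_\pm^2$ becomes
\begin{equation}\label{eq:riccati}
\mp r_\pm'=2\ri k\,r_\pm+\frac V{\ri k}(1+r_\pm)^2 .
\end{equation}
Since $\eta>0$, its bounded solutions satisfy~\eqref{eq:volterra}. The first identity in~\eqref{eq:G} is the usual formula $(2H_V-k^2)^{-1}(z,z)=(v_-+v_+)^{-1}$.

As $k$ runs along $\Gamma$, $k^2$ goes from $-\kappa^2$ to $k_F^2$ in the upper half-plane. For $\lambda\ge-2B$, following the argument of $k^2-\lambda$ gives
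\[
\pi(k_F^2-\lambda)_+=\Im\int_\Gamma\frac{k_F^2-k^2}{\lambda-k^2}\,2k\,dk .
\]
The integrand is bounded by $C(1+|\lambda|)^{-1}$. By~\eqref{eq:diag} and Fubini's theorem, $g(H_V)(z,z)=\cI[G(z,\cdot)]$. For $V=0$ this reads $\rho_0=\cI[1]$, and~\eqref{eq:G} follows.

Now let $V\in L^1$. By~\eqref{eq:riccati}, $(1-r_-r_+)'=(\ri k)^{-1}V(r_--r_+)(1-r_-r_+)$. Since $r_+\to0$ at $+\infty$, this gives the lower bound. For $k=k_F$, take for $u_-$ the solution $\psi$ in~\eqref{eq:scattering}, whose asymptotics may be differentiated once. Then $\Im j_-=-k_F|t_+|^2<0$, so $r_-$ is again bounded and solves~\eqref{eq:riccati}. It tends to zero at $-\infty$, and $\re^{-2\ri k_Fz}r_-\to R_+$ at $+\infty$. This proves~\eqref{eq:volterra} for $r_-$ and~\eqref{eq:R} for $R_+$. The other sign follows by reflection.
\end{proof}

By~\eqref{eq:G}, $G-1=r_-+r_++r_-r_+(1+G)$. Separating the terms of~\eqref{eq:volterra} which are linear in $V$, we obtain
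\begin{equation}\label{eq:split}
\rho[V]=\chi\star V+N[V],\qquad\chi(z)=\cI\Big[\frac{\re^{2\ri k|z|}}{\ri k}\Big],\qquad N[V]=\cI\big[s_-+s_++r_-r_+(1+G)\big],
\end{equation}
where
\[
s_\pm(z,k)=\frac1{\ri k}\int_{\pm(y-z)>0}\re^{2\ri k|z-y|}\,V(y)\,r_\pm(y,k)\big(2+r_\pm(y,k)\big)\,dy .
\]

\subsubsection{The linear part}

The Lindhard function
\[
\Lambda(p)=\frac1{4\pi^2}\left(k_F+\frac{4k_F^2-p^2}{4p}\log\left|\frac{2k_F+p}{2k_F-p}\right|\right)
\]
is even, continuous, bounded and positive, and $\Lambda_F:=\Lambda(2k_F)=k_F/(4\pi^2)$. Set
\[
\omega(p)=\frac{p^2+m^2}2+\Lambda(p),\qquad\omega_0(p)=\frac{p^2+m^2}2+\Lambda_F ,
\]
and define $Y,Y_0\in H^1(\R)$ by $\widehat Y=1/\omega$ and $\widehat Y_0=1/\omega_0$. Explicitly, $Y_0(z)=\re^{-m_*|z|}/m_*$ with $m_*=\sqrt{m^2+2\Lambda_F}$. Let $\cA$ be the space of real functions $f\in L^1(\R)$ for which there are complex numbers $c_\pm(f)$ such that
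\[
f(z)=\frac{\Re\big(c_\pm(f)\re^{2\ri k_F|z|}\big)}{z^2}+O\left(\frac{\log|z|}{|z|^3}\right)\qquad(z\to\pm\infty).
\]
The next lemma is proved in Section~\ref{app:linear}.

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item[(1)] If $f,h\in\cA$, then $f\star h\in\cA$ and $c_\pm(f\star h)=c_\pm(f)\widehat h(\pm2k_F)+c_\pm(h)\widehat f(\pm2k_F)$.
\item[(2)] For $\Theta\in\mathbb C$ and $z\ge1$, $\cI[\Theta\re^{2\ri kz}]=-\frac{k_F}{8\pi^2z^2}\Re(\Theta\re^{2\ri k_Fz})+O(|\Theta|z^{-3})$.
\item[(3)] The functions $\chi$ and $Y$ are bounded and belong to $\cA$. Moreover $\widehat\chi=-\Lambda$ and $c_\pm(\chi)=\ri/(8\pi^2)$.
\end{enumerate}
\end{lemma}

In particular, $\chi$ and $N$ do not depend on the choice of $B$. For $V\in H^1$ and $\nu\in L^1$, equation~\eqref{eq:scf} is equivalent to each of
\begin{equation}\label{eq:fixed}
V=Y\star(N[V]-\nu),\qquad\qquad V=Y_0\star(\rho[V]+\Lambda_FV-\nu).
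\end{equation}

\subsubsection{The nonlinear part}

Define
\[
\alpha(z,\eta)=\int_\R\re^{-2\eta|z-y|}|V(y)|\,dy,\qquad\overline\alpha=\min(1,\alpha).
\]
By Lemma~\ref{lem:riccati}, $|r_\pm|\le C\overline\alpha$.

\begin{prop}\label{prop:remainder}
We have $|N[V](z)|\le C\int_\R P(z,y)|V(y)|\,dy$, where
\[
P(z,y)=\int\re^{-2\eta|z-y|}\big(\overline\alpha(z,\eta)+\overline\alpha(y,\eta)\big)\,d\mu(\eta).
\]
The kernel $P$ is symmetric and bounded by $C(1+|z-y|)^{-2}$. If $V$ tends to zero at infinity, so does the bounded function $\beta(z)=\int_\R P(z,y)\,dy$.
\end{prop}

\begin{proof}
The terms $s_\pm$ satisfy $|s_\pm(z,k)|\le C\int\re^{-2\eta|z-y|}\,\overline\alpha(y,\eta)|V(y)|\,dy$. Since $\overline\alpha^2\le\overline\alpha\alpha$, the first claim follows once we show that
\begin{equation}\label{eq:cross}
\big|\cI[r_-r_+(1+G)](z)\big|\le C\int\overline\alpha(z,\eta)^2\,d\mu(\eta).
\end{equation}
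The difficulty is that $G$ need not be bounded as $\eta\to0$.

Choose $c_0\in(0,1)$ such that $\alpha\le c_0$ implies $|r_-r_+|\le1/2$. Fix $z$. Let $\eta_0$ be the infimum of those $\eta\in(0,\kappa]$ for which $\alpha(z,\eta)\le c_0$, and let $\eta_0=\kappa$ if there are none. On the horizontal part of $\Gamma$, $G$ is bounded by~\eqref{eq:diag}. As $\alpha$ is continuous and non-increasing in $\eta$, formula~\eqref{eq:G} shows that $|G|\le C$ whenever $\eta\ge\eta_0$. This part of $\Gamma$ therefore satisfies~\eqref{eq:cross}.

Let now $k=k_F+\ri\eta$ with $0<\eta<\eta_0$, and let $k_0=k_F+\ri\eta_0$. We have $|k^2-k_0^2|\le C\eta_0$, $\Im k^2=2k_F\eta$ and $\Im k_0^2=2k_F\eta_0$. For real $\lambda$,
\[
\left|\frac1{\lambda-k^2}-\frac1{\lambda-k_0^2}\right|\le\frac{|k^2-k_0^2|}{|\lambda-k_0^2|^2}\left(1+\frac{|k^2-k_0^2|}{\Im k^2}\right)\le C\,\frac{\eta_0}\eta\,\Im\frac1{\lambda-k_0^2}.
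\]
Integrating against the spectral measure at $z$, and using $|G(z,k_0)|\le C$, gives $|G(z,k)|\le C\eta_0/\eta$. The rest of $\Gamma$ thus contributes at most $C\eta_0^2$. Since $\overline\alpha\ge c_0$ for $\eta<\eta_0$, this is at most $C\int_0^{\eta_0}\overline\alpha^2\eta\,d\eta$, and~\eqref{eq:cross} is proved.

The bound on $P$ follows from~\eqref{eq:mu}. If $V$ tends to zero at infinity, then so does $\overline\alpha(\cdot,\eta)$ for each $\eta>0$. The claim on $\beta$ follows by dominated convergence, since $\iint\re^{-2\eta|y|}\,dy\,d\mu<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:screening}}
\label{sec:screening}

Let $V=V_{\nu,m}$, which tends to zero at infinity, and denote also by $P$ the operator with kernel $P(z,y)$. By~\eqref{eq:fixed} and Proposition~\ref{prop:remainder}, for every $t>0$ we have $|V|\le K_t|V|+f_t$, where
\[
K_tu=C|Y|\star P(\one_{|z|>t}u),\qquad f_t=|Y|\star\big(CP(\one_{|z|\le t}|V|)+|\nu|\big)\in L^1\cap L^2 .
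\]
The operator $P\one_{|z|>t}$ has norm at most $\sup_{|z|>t}\beta$ on $L^1$, and at most $\sup\beta$ on $L^\infty$. By interpolation, we can fix $t$ such that $K_t$ has norm at most $1/2$ on both $L^1$ and $L^2$. As $K_t$ preserves positivity, the inequality can be iterated. Since $K_t^j|V|\to0$ in $L^2$, we obtain
\[
|V|\le\sum_{j\ge0}K_t^jf_t\in L^1 .
\]
Hence $N[V]\in L^1$, and $\rho[V]=\chi\star V+N[V]\in L^1$. Evaluating the Fourier transform of~\eqref{eq:scf} at $p=0$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:friedel}}
\label{sec:friedel}

Write $V=V_{\nu,m}$, $\rho=\rho[V]$ and $N=N[V]$. Constants may depend on $\nu$. We know that $V$ and $N$ are integrable. By Lemma~\ref{lem:riccati}, $G$ is bounded.

\paragraph{Decay of the potential.}
Let $M(t)=\sup_{|z|\ge t}|V(z)|$. For $|z|\ge2t$, Proposition~\ref{prop:remainder} gives
\[
|N(z)|\le C\beta(z)M(t)+Ct^{-2}\|V\|_1 .
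\]
Since $|Y(z)|\le C(1+|z|)^{-2}$, the first equation in~\eqref{eq:fixed} gives
\[
M(4t)\le\|Y\|_1\sup_{|y|\ge2t}|N(y)-\nu(y)|+Ct^{-2}\|N-\nu\|_1 .
\]
As $\beta$ tends to zero, $M(4t)\le M(t)/32+Ct^{-2}$ for $t$ large. In other words, $(4t)^2M(4t)\le\frac12t^2M(t)+C$. So $t^2M(t)$ is bounded, and
\begin{equation}\label{eq:decay}
|V(z)|\le C(1+|z|)^{-2}.
\end{equation}

\paragraph{Regularity at the Fermi level.}
Let $\Delta(z)=|r_-(z,k)-r_-(z,k_F)|$. Subtracting the two equations~\eqref{eq:volterra}, we get
\[
\Delta(z)\le C\int_{-\infty}^z\min\big(1,\eta(1+z-y)\big)|V(y)|\,dy+C\int_{-\infty}^z|V|\Delta .
\]
By~\eqref{eq:decay}, the first term is at most $C\eta\,(z_++\log(2+1/\eta))$, which is non-decreasing in $z$. Gronwall's lemma yields
\begin{equation}\label{eq:holder}
|r_-(z,k)-r_-(z,k_F)|\le C\eta\,\big(|z|+\log(2+1/\eta)\big).
\end{equation}

\paragraph{Asymptotics of the nonlinear part.}
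Let $z\ge2$ and $b=\min(z^{-1},\eta^{-1}z^{-2})$. For $y\ge z/2$, \eqref{eq:volterra} and~\eqref{eq:decay} give
\[
|r_+(y,k)|\le Cb,\qquad|r_-(y,k)|\le C(b+\re^{-\eta z/2}),
\]
where the second bound is obtained by splitting the integral at $y/2$. Consequently $s_+(z,k)$, the term $r_-r_+(1+G)$ at $z$, and the contribution of $|y|\ge z/2$ to $s_-(z,k)$ are all bounded by $C(b^2+z^{-1}\re^{-\eta z/2})$. Their contribution to $N(z)$ is $O(z^{-3})$, by~\eqref{eq:mu} and because $\int b^2d\mu=O(z^{-4}\log z)$. Thus
\[
N(z)=\cI\big[\re^{2\ri kz}\Theta_z(k)\big]+O(z^{-3}),\qquad
\Theta_z(k)=\frac1{\ri k}\int_{-z/2}^{z/2}\re^{-2\ri ky}\,V(y)\,\big(r_-(2+r_-)\big)(y,k)\,dy .
\]
For $|y|\le z/2$, we have $|\re^{-2\ri ky}-\re^{-2\ri k_Fy}|\le C\eta|y|\re^{\eta z}$. With~\eqref{eq:decay} and~\eqref{eq:holder}, this gives
\[
\big|\re^{2\ri kz}\big(\Theta_z(k)-\Theta_z(k_F)\big)\big|\le C\eta\,\re^{-\eta z}\big(\log z+\log(2+1/\eta)\big).
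\]
The integral of the right-hand side against $\mu$ is $O(z^{-3}\log z)$. Moreover, by~\eqref{eq:R},
\[
\Theta_z(k_F)=R_+-\frac{\widehat V(2k_F)}{\ri k_F}+O(z^{-1}).
\]
We apply Lemma~\ref{lem:linear}(2), and argue in the same way at $-\infty$. It follows that $N\in\cA$, with
\begin{equation}\label{eq:cN}
c_\pm(N)=-\frac{k_F}{8\pi^2}R_\pm-\frac{\ri}{8\pi^2}\widehat V(\pm2k_F).
\end{equation}

\paragraph{Computation of the amplitude.}
By assumption $\nu\in\cA$ and $c_\pm(\nu)=0$. By Lemma~\ref{lem:linear}, $V=Y\star(N-\nu)$ belongs to $\cA$, and so does $\rho=\chi\star V+N$. In the amplitude of $\rho$, the term $c_\pm(\chi)\widehat V(\pm2k_F)$ cancels the last term of~\eqref{eq:cN}, so that
\[
c_\pm(\rho)+\Lambda_Fc_\pm(V)=-\frac{k_F}{8\pi^2}R_\pm .
\]
Since $c_\pm(Y_0)=0$, the second equation in~\eqref{eq:fixed} gives $\omega_0(2k_F)c_\pm(V)=c_\pm(\rho)+\Lambda_Fc_\pm(V)$. This means that $c_\pm(V)=2c_\pm(\rho)/(4k_F^2+m^2)$. Hence $\varepsilon_mc_\pm(\rho)=-k_FR_\pm/(8\pi^2)$, which is~\eqref{eq:friedel}. \qed

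\subsection{Proof of Theorem~\ref{thm:sharp}}
\label{sec:sharp}

Let $X=L^1(\R)\cap L^\infty(\R)$. We apply the analytic implicit function theorem to the equation
\begin{equation}\label{eq:Psi}
\Psi(W):=W-Y_0\star(\rho[W]+\Lambda_FW)=-Y_0\star\nu .
\end{equation}
Fix $\nu\in L^1$ and $V=V_{\nu,m}\in X$, and take $B=\|V\|_\infty+1$ in Section~\ref{sec:response}.

\paragraph{Analyticity of the density.}
Consider~\eqref{eq:volterra} with a complex potential $W\in X$. It is a polynomial equation in $(W,r_\pm)\in X\times L^\infty$, whose coefficients are bounded uniformly for $k\in\Gamma$, including $k_F$. At $W=V$, its derivative in $r_\pm$ is the identity minus a Volterra operator with kernel bounded by $C|V(y)|$. The inverse of this derivative has norm at most $\re^{C\|V\|_1}$.

There is therefore a ball around $V$, independent of $k$, on which the equation has solutions $r_\pm$ that are holomorphic in $W$ and uniformly close to those for $V$. Bounded solutions are unique by Gronwall's lemma, so for real $W$ these are the functions of Lemma~\ref{lem:riccati}. On a smaller ball, $|1-r_-r_+|\ge c$. By~\eqref{eq:volterra}, $r_\pm$ and hence $G-1$ are holomorphic with values in $L^1$, with norm at most $C/\eta$. By~\eqref{eq:mu}, $\rho[W]=\cI[G-1]$ is a real-analytic map from a neighborhood of $V$ in $X$ to $L^1$. The same is true of $N$. The map $\Psi$, with values in $X$, and the coefficients~\eqref{eq:R} are real-analytic as well.

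\paragraph{Invertibility of the derivative.}
Denote by a dot the derivative at $V$ in a direction $w\in X$. Differentiating~\eqref{eq:volterra} and applying Gronwall's lemma to $\re^{\mp2\eta z}|\dot r_\pm|$ gives
\[
|\dot r_\pm(z,k)|\le C\int\re^{-2\eta|z-y|}|w(y)|\,dy .
\]
It follows that $\|\dot s_\pm\|_1\le C\eta^{-1}\int\alpha(y,\eta)|w(y)|\,dy$. The derivative of $r_-r_+(1+G)$ is bounded pointwise by $C\overline\alpha\,(|\dot r_-|+|\dot r_+|)$. As $V\in L^1$, we have $\alpha\le C\overline\alpha$, and therefore
\[
\|N'[V]w\|_1\le C\int_\R\beta|w| .
\]
The set $\{Y\star f:\|f\|_1\le1\}$ is bounded in $L^1\cap H^1$, hence precompact in $L^1_{\rm loc}$, and $\beta$ tends to zero at infinity. So the operator $f\mapsto N'[V](Y\star f)$ is compact on $L^1$.

Suppose that $f=N'[V]w$ with $w=Y\star f$. Then
\[
A_m(V+tw)-A_m(V)=tf-\big(N[V+tw]-N[V]\big)=o(t)\quad\text{in }L^1 .
\]
By~\eqref{eq:strong}, $w=0$, and so $f=0$. By the Fredholm alternative, $1-N'[V](Y\star\cdot)$ is invertible on $L^1$. Exchanging the two factors, $1-Y\star N'[V]$ is invertible on $X$. Finally, $\Psi'(V)$ is the latter operator followed by the Fourier multiplier $\omega/\omega_0$. This multiplier is invertible on $X$, with inverse $w\mapsto w+(\Lambda_FY+\chi\star Y)\star w$. Hence $\Psi'(V)$ is invertible.

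\paragraph{Dependence on the defect.}
A solution of~\eqref{eq:Psi} near $V$ lies in $Y_0\star L^1\subset H^1$, so it is the ground state potential of the corresponding defect. The inverse function theorem now shows that $\nu\mapsto V_{\nu,m}$ is real-analytic from $L^1$ to $X$. So is $\nu\mapsto R_\pm(\nu)$. For $V=0$ we have $\beta=0$ and $N'[0]=0$, so that $V_{\nu,m}=-Y\star\nu+O(\|\nu\|_1^2)$ in $X$. By~\eqref{eq:R},
\[
R_\pm(\nu)=-\frac{\widehat\nu(\pm2k_F)}{\ri k_F\,\omega(2k_F)}+O(\|\nu\|_1^2).
\]
Since $2\omega(2k_F)=(4k_F^2+m^2)\varepsilon_m$, this proves (1).

\paragraph{Dependence on the width of the trench.}
The map $a\mapsto\nu_a$ is not analytic with values in $L^1$, so we change variables. Fix $a_0>0$ and let
\[
\phi_a(z)=z+(a-a_0)\tau(z),\qquad\tau(z)=\max\big(-1,\min(z/a_0,1)\big).
\]
For $a>0$, this is an increasing bijection of $\R$ with $\nu_a\circ\phi_a=\nu_{a_0}$, and
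\[
|\phi_a(z)-\phi_a(y)|=|z-y|+(a-a_0)|\tau(z)-\tau(y)| .
\]
Rewrite \eqref{eq:volterra} and~\eqref{eq:Psi} for the unknowns $U=W\circ\phi_a$ and $r_\pm\circ\phi_a$. The defect becomes $\nu_{a_0}$, and the expression~\eqref{eq:G} of the density in terms of $r_\pm$ is unchanged. The two integral kernels have the form $\re^{\ell|z-y|}$, with $\ell=2\ri k$ or $\ell=-m_*$, and they are multiplied by
\[
\re^{\ell(a-a_0)|\tau(z)-\tau(y)|}\,\big(1+(a-a_0)\tau'(y)\big).
\]
This factor is an entire function of $a$ with values in $L^\infty(\R^2)$. It equals $1+O(|a-a_0|)$, uniformly for $k\in\Gamma$. Likewise, the integrand in~\eqref{eq:R} is multiplied by $\re^{\mp2\ri k_F(a-a_0)\tau(y)}(1+(a-a_0)\tau'(y))$.

The argument of the first paragraph thus applies with $a$ as an additional complex parameter. The transformed equation~\eqref{eq:Psi} and the coefficients $R_\pm$ are real-analytic in $(a,U)$ near $(a_0,V)$, where $V=V_{\nu_{a_0},m}$. The derivative of the equation in $U$ at this point is the invertible operator $\Psi'(V)$. Hence $a\mapsto R_\pm(\nu_a)$ is real-analytic on $(0,\infty)$.

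Finally, $\widehat{\nu_a}(\pm2k_F)=-\rho_0\sin(2k_Fa)/k_F$ and $\|\nu_a\|_1=2a\rho_0$. By~\eqref{eq:born}, $R_\pm(\nu_a)\ne0$ for all small $a>0$. Its zeros therefore have no accumulation point in $[0,\infty)$, which proves (2). \qed

\appendix
\section{Proofs of some technical results}

\subsection{Proof of Lemma~\ref{lem:local}}
\label{app:local}

We use the finite propagation speed method of~\cite{CGT}. Let $S=(2H_V+2B)^{1/2}$. Then $g(H_V)=F(S)$, where $F(s)=g(s^2/2-B)$ is even, Lipschitz and compactly supported. Let $\phi$ be an even Schwartz function with $\int\phi=1$ and $\widehat\phi$ supported in $[-1/2,1/2]$. Set $F_d=F\star\big(d\,\phi(d\,\cdot)\big)$. For $d\ge1$,
\[
|F(s)-F_d(s)|\le C_B\,d^{-1}(1+s^2)^{-1}.
\]
By~\eqref{eq:diag}, replacing $F$ by $F_d$ changes the diagonal of the kernel by at most $C_B/d$. The same holds for $U$ on $\TL$.

The operator $F_d(S)$ is a superposition of the wave propagators $\cos(tS)$ with $|t|\le d/2$, and these have propagation speed one. On functions supported in $(z-d/4,z+d/4)$, it therefore depends only on the potential in $(z-d,z+d)$, and it acts in the same way on the line and on the circle. The two continuous kernels thus agree at $(z,z)$. \qed

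\subsection{Proof of Lemma~\ref{lem:linear}}
\label{app:linear}

\paragraph{Convolutions.}
Let $z\to+\infty$. For $|y|<z/2$,
\[
f(z-y)=z^{-2}\Re\big(c_+(f)\re^{2\ri k_F(z-y)}\big)+O\big(z^{-3}(|y|+\log z)\big).
\]
Moreover $\int_{|y|<z/2}|yh(y)|\,dy=O(\log z)$ and $\int_{|y|\ge z/2}|h|=O(z^{-1})$. The region $|y|<z/2$ therefore contributes
\[
z^{-2}\Re\big(c_+(f)\widehat h(2k_F)\re^{2\ri k_Fz}\big)+O(z^{-3}\log z)
\]
to $\int f(z-y)h(y)\,dy$. The region $|z-y|<z/2$ gives the same expression with $f$ and $h$ exchanged, and the remaining region gives $O(z^{-3})$. The case $z\to-\infty$ follows by reflection. This proves (1).

\paragraph{The function $\chi$.}
On the vertical part of $\Gamma$, $(k_F^2-k^2)\,dk=(2k_F\eta+\ri\eta^2)\,d\eta$, and $\eta$ decreases from $\kappa$ to $0$. The horizontal part gives an exponentially small term. Since $\int_0^\infty2k_F\eta\,\re^{-2\eta z}\,d\eta=k_F/(2z^2)$, we obtain (2).

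As $1/k=1/k_F+O(\eta)$, it follows from (2) and~\eqref{eq:mu} that the bounded function $\chi$ is in $\cA$, with $c_\pm(\chi)=\ri/(8\pi^2)$. By Fubini's theorem,
\[
\widehat\chi(p)=\frac1{\pi^2}\Re\int_\Gamma\frac{k_F^2-k^2}{4k^2-p^2}\,dk .
\]
For $p\ne0,\pm2k_F$, a primitive of the integrand is $-\frac k4+\frac{4k_F^2-p^2}{16p}\log\frac{2k-p}{2k+p}$. Its real part vanishes at $k=\ri\kappa$, so $\widehat\chi=-\Lambda$.

\paragraph{The function $Y$.}
It is bounded since $1/\omega\in L^1$. Let $\xi=\omega_0-\omega=\Lambda_F-\Lambda$, and write
\[
\frac1\omega=\frac1{\omega_0}\left(1+\frac\xi{\omega_0}+\frac{\xi^2}{\omega_0^2}\right)+\frac{\xi^3}{\omega_0^3\,\omega}.
\]
The function $\xi/\omega_0$ is the Fourier transform of $\Lambda_FY_0+\chi\star Y_0\in\cA$. By (1), the first term is the Fourier transform of an element of $\cA$.

The last term is smooth away from $\pm2k_F$, and it is $O(|p|^{-8})$ at infinity together with its derivatives. At a small distance $t$ from $\pm2k_F$, we have $|\xi^{(j)}|\le Ct^{1-j}|\log t|$ and $|(1/\omega)^{(j)}|\le Ct^{-j}$ for $0\le j\le3$. The $j$-th derivative of the last term is therefore $O(t^{3-j}|\log t|^3)$. So this term is of class $C^2$ and belongs to $W^{3,1}(\R)$. Its inverse Fourier transform is bounded and $O(|z|^{-3})$, whence $Y\in\cA$. \qed

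\begin{thebibliography}{99}

\bibitem{Adawi}
I.~Adawi.
\newblock Scattering approach to long-range oscillations in an electron gas.
\newblock {\em Phys. Rev.}, 146:379, 1966.

\bibitem{BS}
M.~Sh. Birman and M.~Solomyak.
\newblock Double operator integrals in a Hilbert space.
\newblock {\em Integral Equations Operator Theory}, 47:131--168, 2003.

\bibitem{Calogero}
F.~Calogero.
\newblock {\em Variable Phase Approach to Potential Scattering}.
\newblock Academic Press, 1967.

\bibitem{CCS}
\'E.~Canc\`es, L.-L.~Cao, and G.~Stoltz.
\newblock A reduced Hartree--Fock model of slice-like defects in the Fermi sea.
\newblock {\em Nonlinearity}, 33:156--195, 2020. Statements are numbered as in arXiv:1807.06960.

\bibitem{CDL}
\'E.~Canc\`es, A.~Deleurence, and M.~Lewin.
\newblock A new approach to the modeling of local defects in crystals: the reduced Hartree--Fock case.
\newblock {\em Commun. Math. Phys.}, 281:129--177, 2008.

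\bibitem{CE}
\'E.~Canc\`es and V.~Ehrlacher.
\newblock Local defects are always neutral in the Thomas--Fermi--von Weizs\"acker theory of crystals.
\newblock {\em Arch. Ration. Mech. Anal.}, 202:933--973, 2011.

\bibitem{CGP}
\'E.~Canc\`es, D.~Gontier, and S.~Perrin-Roussel.
\newblock Kohn--Sham models for encapsulated two-dimensional materials.
\newblock arXiv:2606.11785, 2026.

\bibitem{CL}
\'E.~Canc\`es and M.~Lewin.
\newblock The dielectric permittivity of crystals in the reduced Hartree--Fock approximation.
\newblock {\em Arch. Ration. Mech. Anal.}, 197:139--177, 2010.

\bibitem{CGT}
J.~Cheeger, M.~Gromov, and M.~Taylor.
\newblock Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds.
\newblock {\em J. Differential Geom.}, 17:15--53, 1982.

\bibitem{FLLS}
R.~L. Frank, M.~Lewin, E.~H. Lieb, and R.~Seiringer.
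\newblock A positive density analogue of the Lieb--Thirring inequality.
\newblock {\em Duke Math. J.}, 162:435--495, 2013.

\bibitem{Friedel}
J.~Friedel.
\newblock The distribution of electrons round impurities in monovalent metals.
\newblock {\em Philos. Mag.}, 43:153--189, 1952.

\bibitem{GLM}
D.~Gontier, S.~Lahbabi, and A.~Maichine.
\newblock Density functional theory for two-dimensional homogeneous materials.
\newblock {\em Commun. Math. Phys.}, 388:1475--1505, 2021.

\bibitem{LK}
N.~D. Lang and W.~Kohn.
\newblock Theory of metal surfaces: charge density and surface energy.
\newblock {\em Phys. Rev. B}, 1:4555--4568, 1970.

\bibitem{LV}
J.~S. Langer and S.~H. Vosko.
\newblock The shielding of a fixed charge in a high-density electron gas.
\newblock {\em J. Phys. Chem. Solids}, 12:196--205, 1960.

\bibitem{Levitt}
A.~Levitt.
\newblock Screening in the finite-temperature reduced Hartree--Fock model.
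\newblock {\em Arch. Ration. Mech. Anal.}, 238:901--927, 2020.

\bibitem{Lindhard}
J.~Lindhard.
\newblock On the properties of a gas of charged particles.
\newblock {\em Kgl. Danske Videnskab. Selskab Mat.-Fys. Medd.}, 28(8), 1954.

\bibitem{Nier}
F.~Nier.
\newblock A variational formulation of Schr\"odinger--Poisson systems in dimension $d\le3$.
\newblock {\em Comm. Partial Differential Equations}, 18:1125--1147, 1993.

\bibitem{RS}
M.~Reed and B.~Simon.
\newblock {\em Methods of Modern Mathematical Physics I: Functional Analysis}.
\newblock Academic Press, 1980.

\end{thebibliography}

\end{document}
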